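# The QCD dynamical entropy from the Balitsky–Kovchegov equation: a closed formula and logarithmic growth in rapidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical entropy of dense gluon states has so far been evaluated with parametrized or tabulated unintegrated gluon distributions. Here it is derived from the Balitsky–Kovchegov equation, with the full leading order kernel and fixed coupling. The normalization of the gluon distribution diverges, so a cutoff $\Lambda$ is required. We prove that the entropy is $R-1-\ln R$, where $R$ is an explicit ratio of anomalous dimensions at the two rapidities. The error is bounded uniformly, and it vanishes for large $\Lambda$ away from the saturation line. When the cutoff is removed the entropy tends to $\frac12\ln(Y/Y_0)+\sqrt{Y_0/Y}-1$, independently of the coupling and of the initial condition. No choice of cutoff gives growth faster than $\frac12\ln Y$. The faster growth found with phenomenological models comes from their large-$k_\perp$ tails.

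## I. Introduction

Several notions of entropy are now used to characterize the gluon content of a hadron at high energy. Examples are the thermodynamic entropy of produced gluons [1], the entanglement entropy of partons [2,3], and the entropy of phase space distributions, recently studied under nonlinear evolution [4].

Our subject is the *dynamical entropy* $\Sigma^{Y_0\to Y}$ of Peschanski [5]. It is the relative entropy of the normalized unintegrated gluon distributions (UGDs) at two rapidities. For Gaussian UGDs he found $\Sigma\propto r-1-\ln r$, with $r=Q_s^2(Y)/Q_s^2(Y_0)=e^{\lambda\Delta Y}$. Ramos and Machado [6] evaluated it for three analytical models and for the numerical Kutak–Sapeta UGD. For the Moriggi–Peccini–Machado (MPM) model they fitted a slower exponential, $e^{0.088\Delta Y}$, and their other non-Gaussian curves lie close to this one. The calculation was later extended to nuclei [7]. These results depend strongly on the model. To our knowledge, the rapidity dependence has not been derived analytically from an evolution equation.

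We derive it here from the Balitsky–Kovchegov (BK) equation [8], without assuming geometric scaling or a diffusion approximation. The result is
$$\Sigma_\Lambda^{Y_0\to Y}\simeq R-1-\ln R,\qquad R=\omega_0/\omega ,$$
where $\omega_0$ and $\omega$ are the anomalous dimensions of the integrated gluon distribution at the cutoff. Theorem 1 gives them explicitly and controls the error for all cutoffs and rapidities. Peschanski's function thus reappears, but its argument changes only as a power of $Y$.

Some ingredients are familiar: the saturation exponent [9], the double logarithmic tail [10], and the form of a Fisher–KPP solution ahead of its front [11]. Our lower bound on the steepness of the front is analogous to the tightness estimates of Ref. [12]. We also use a differential Harnack inequality in the spirit of Ref. [13]. The entropy requires uniform pointwise versions of these statements for the full kernel, and we prove all that we use.

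Section II gives the definitions and determines the shape of the transverse momentum distribution. Section III derives the entropy and compares it with the models. Section IV summarizes.

## II. Theoretical formalism

With a cutoff $k_\perp\le\Lambda$, the definitions of Refs. [5,6] read
$$P(Y,k_\perp)=\frac{\phi(Y,k_\perp)}{\int^\Lambda\phi\,d^2k_\perp},\qquad \Sigma_\Lambda^{Y_0\to Y}=\int^\Lambda P(Y,k_\perp)\ln\frac{P(Y,k_\perp)}{P(Y_0,k_\perp)}\,d^2k_\perp. \tag{1}$$
The dipole UGD is $\phi\propto k_\perp^2\tilde S$. Here $\tilde S$ is the Fourier transform of the dipole $S$-matrix, with $\int\tilde S\,d^2k_\perp=1$. Rapidity is counted from the start of the evolution, and momenta are in units of a fixed scale. We set
$$t=\bar\alpha_sY,\quad t_0=\bar\alpha_sY_0,\quad \ell=\ln k_\perp^2,\quad L=\ln\Lambda^2,$$
$$p=\pi k_\perp^2\tilde S,\qquad w=\int_\ell^\infty p,\qquad F=1-w,\qquad u=\int_\ell^\infty w .$$

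The measure $\phi\,d^2k_\perp$ is proportional to $g\,d\ell$, with $g=e^\ell p$. Define
$$h(s)=\frac{g(t,L-s)}{g(t,L)}\quad(s\ge0),\qquad I=\int_0^\infty h\,ds,$$
and let $h_0,I_0$ be the same quantities at $t_0$. Then
$$\Sigma_\Lambda^{Y_0\to Y}=\ln\frac{I_0}{I}+\frac1I\int_0^\infty h\ln\frac h{h_0}\,ds. \tag{2}$$
Note that $1/I=\partial\ln xG/\partial\ln\Lambda^2$, where $xG\propto\int^\Lambda\phi\,d^2k_\perp$.

For a homogeneous target, the BK equation for the dipole UGD [14] is Eq. (20) of Ref. [15]. In our variables it reads
$$\partial_tp=\mathcal Kp-up-w^2. \tag{3}$$
The BFKL operator is
$$\mathcal Kf=\mathcal Lf+\int_\ell^\infty f,\qquad \mathcal Lf(\ell)=\int_{\mathbb R}\nu(s)\,[f(\ell+s)-f(\ell)]\,ds,\qquad \nu(s)=\frac1{e^{|s|}-1}.$$
Its eigenvalue on $e^{-\gamma\ell}$, $0<\gamma<1$, is $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Its off-diagonal kernel, acting on $f(\ell-x)$, is $K(x)=\nu(x)+1_{x<0}$. The critical values $\gamma_c\simeq0.6275$ and $v\simeq4.88$ are defined by $v=\chi'(\gamma_c)=\chi(\gamma_c)/\gamma_c$. Equivalent forms of Eq. (3) are
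$$\partial_tu=\mathcal Ku-\tfrac12u^2,\quad \partial_tw=(\mathcal K-u)w,\quad \partial_tF=(\mathcal L-u)F,\quad \partial_tp=(\mathcal L-u)p+wF. \tag{4}$$

Below, $c$ and $C$ are positive constants that never depend on $t$, $\ell$ or $L$. We write $a\asymp b$ for $cb\le a\le Cb$, and $z_\pm=\max(\pm z,0)$. A minimal evolution time $t_*>0$ is fixed throughout.

We call an initial condition *admissible* if:

- $\tilde S(0,k_\perp)$ is positive, nonincreasing and $C^1$;
- $\tilde S\le C(1+k_\perp)^{-4}$ and $|\partial_{k_\perp}\tilde S|\le C(1+k_\perp)^{-3}$;
- $k_\perp^{2+\delta}\tilde S$ is nonincreasing at large $k_\perp$ for some $\delta>0$.

This includes the Gaussian model and the forms $(1+k_\perp^2)^{-n}$ with $n\ge2$. The case $n=2$ has the McLerran–Venugopalan tail. At $t=0$ these conditions give, for some $\theta>0$,
$$p\le Ce^{-|\ell|},\quad |\partial_\ell p|\le C,\quad \theta wF\le p\le F\le Ce^\ell,\quad F-p\le Ce^{3\ell/2}. \tag{5}$$

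To construct the solution, let $\xi_t$ be the Lévy process generated by $\mathcal L$. The equation for $F$ has the Feynman–Kac form
$$F(t,\ell)=\mathbb E\Big[F(0,\ell+\xi_t)\exp\Big(-\int_0^tu(t-t',\ell+\xi_{t'})\,dt'\Big)\Big]. \tag{6}$$
Iterate Eq. (6) starting from $u=0$. The iterates of $F$ decrease, and each is nondecreasing in $\ell$. The operator $\mathcal L$ has eigenvalue $\chi(\gamma)-1/\gamma$ on $e^{-\gamma\ell}$. Together with $1-e^{-x}\le x$, this shows by induction that every iterate obeys $w\le Ce^{\chi(\gamma)t-\gamma\ell}$. The limit therefore solves Eq. (6). Gronwall's inequality in the norm $\sup e^{\ell/2}|w|$ gives uniqueness among solutions with $0\le w\le 1$ and locally bounded norm.

Differentiating Eq. (6) shows that $p$ is positive, bounded and Lipschitz in $\ell$ on bounded time intervals. Hence Eqs. (3) and (4) hold pointwise. It also gives $p\le e^{t\mathcal L}p(0)+\int_0^te^{t'\mathcal L}w(t-t')\,dt'$. Therefore
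$$p,\ w,\ \gamma u\ \le\ Ce^{\chi(\gamma)t-\gamma\ell}\qquad(0<\gamma<1). \tag{7}$$

**Lemma 1 (comparison).** *Let $z$ be continuous, $C^1$ in $t$ and locally Lipschitz in $\ell$, with $z\ge0$ initially. Suppose that $e^{\ell/2}z_-\to0$ as $|\ell|\to\infty$, locally uniformly in $t$. If $\partial_tz\ge-\mathcal Kz_-$ wherever $z<0$, then $z\ge0$.*

*Proof.* Otherwise $e^{\ell/2-[\chi(1/2)+1]t}z_-$ attains a positive maximum on some time interval, after the initial time. At that point $\partial_tz_-\ge[\chi(\frac12)+1]z_-$ and $\mathcal Kz_-\le\chi(\frac12)z_-$. This contradicts the hypothesis. ∎

We also need the operator
$$\mathcal Mf=\int[\nu(s)-e^{-s}1_{s>0}]\,[f(\ell+s)-f(\ell)]\,ds-f .$$
Its kernel is positive and falls as $e^{-2s}$ for $s\to+\infty$. On bounded functions, $\mathcal Mf=\mathcal Lf-\int_0^\infty e^{-s}f(\ell+s)\,ds$.

The differential hypothesis of Lemma 1 holds if $\partial_tz\ge(\mathcal O-u)z$ wherever $z<0$, with $\mathcal O=\mathcal K$, $\mathcal L$ or $\mathcal M$. In every application below, the decay of $z_-$ follows from Eq. (7), or from $z_-$ being bounded and zero at large $\ell$.

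**Lemma 2 (steepness).** *There is $\theta>0$ such that $\theta wF\le p\le F$ for all $t\ge0$ and all $\ell$.*

*Proof.* Let $y=F-p$. Integration by parts gives $\int_0^\infty e^{-s}y(\ell+s)\,ds=F(\ell)$. Equation (4) then becomes
$$\partial_ty=(\mathcal M-u)y+F^2. \tag{8}$$
Lemma 1 gives $y\ge0$.

Next let $b=wF$ and $z=p-\theta b$, and put $\Gamma=\int\nu(s)[w(\ell+s)-w(\ell)]^2ds$. From $\mathcal L(w^2)=2w\mathcal Lw+\Gamma$ we obtain
$$\partial_tz=(\mathcal L-u)z+b-\theta uF^2-\theta\Gamma. \tag{9}$$
Integrating $\theta w\le(p+z_-)/F$ gives $\theta u\le-\ln F+F^{-1}\int_\ell^\infty z_-$. Since $w+F\ln F\ge w^2/2$,
$$b-\theta uF^2\ge\tfrac12b^2-\int_\ell^\infty z_- . \tag{10}$$

To bound $\Gamma$, let $D(s)=|w(\ell\pm s)-w(\ell)|$ for $s>0$. We have $p\le z_++\theta b$ and $b(\ell\pm s)\le b(\ell)+D(s)$. Gronwall's inequality gives $D\le D_1+D_2$, where
$$D_1=\int_0^se^{\theta(s-s')}z_+(\ell\pm s')\,ds',\qquad D_2=(e^{\theta s}-1)\,b(\ell).$$
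Because $D\le1$, we have $D^2\le2D_1+4D_2^2$. Because $e^s\nu(s)$ decreases, $\int_{s'}^\infty\nu(s)e^{\theta(s-s')}ds\le\nu(s')/(1-\theta)$. For $\theta\le1/4$ it follows that
$$\theta\Gamma\le\tfrac23\int\nu(s)\,z_+(\ell+s)\,ds+C\theta b^2. \tag{11}$$

Choose $\theta$ so small that $C\theta\le1/2$ and Eq. (5) holds. Where $z<0$ we have $\mathcal Lz=\int\nu(s)z_+(\ell+s)\,ds-\mathcal Lz_-$. Equations (9)–(11) then give $\partial_tz\ge-\mathcal Kz_-$, and Lemma 1 applies. ∎

Define the saturation scale $Q_s^2=e^{\ell_s(t)}$ by $w(t,\ell_s)=1/2$. Lemma 2 implies
$$\partial_\ell\ln(F/w)\ge\theta,\qquad \partial_\ell\ln F\le1. \tag{12}$$

**Lemma 3 (dilute region).** *Fix $\epsilon>0$. For $t\ge t_*$ and $L\ge(v+\epsilon)t$, define $\gamma$ by $\chi'(\gamma)=L/t$. Put $\omega=1-\gamma$ and $\sigma^2=t\chi''(\gamma)$. As $L\to\infty$, uniformly in $t$ and in $\ell\in\mathbb R$,*
$$g(t,\ell)=\frac{A(\gamma)\,e^{\omega\ell+\chi(\gamma)t}}{\sqrt{2\pi}\,\sigma}\Big[e^{-(\ell-L)^2/2\sigma^2}+o(1)\Big],\qquad c\le A(\gamma)\le C/\omega. \tag{13}$$

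*Proof.* Here $\gamma$ stays a fixed distance above $\gamma_c$. Hence $\chi'\asymp\omega^{-2}$, $\chi''\asymp\omega^{-3}$ and $\chi-\gamma v\ge c/\omega$. With $N=t/\omega$,
$$N^2\asymp tL\to\infty,\qquad \omega\sigma\asymp\sqrt N,\qquad 1/\omega\le N/t_*. \tag{14}$$

Let $\zeta_t$ be the pure jump Lévy process with jump density $e^{\gamma x}K(x)$, and let $\mu_t$ be its law. Its mean is $L$ and its variance is $\sigma^2$. By Eq. (3), $q=e^{\gamma\ell-\chi t}p$ obeys
$$q(t)=\mu_t*q(0)-\int_0^t\mu_{t-t'}*n(t')\,dt',\qquad n=e^{\gamma\ell-\chi t}(up+w^2). \tag{15}$$

*The nonlinear term.* Put $x=\ell-vt$. Equation (7) at $\gamma_c$, together with $p,w\le1$, gives $up+w^2\le C\min(1+|x|,e^{-2\gamma_cx})$. Since $2\gamma_c>1$,
$$0\le n(t,\ell)\le Ce^{-ct/\omega}\,e^{-(2\gamma_c-1)|\ell-vt|}. \tag{16}$$
Moreover $q(0,\ell)\le C\min(e^\ell,e^{-\omega\ell})$, and its mass $m$ obeys $c\le m\le C/\omega$.

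*The amplitude.* Set $A=m-\iint n\,d\ell\,dt=\lim_{t\to\infty}\int q\,d\ell$. We claim that $A\ge cm$. For small $\omega$ this follows from $\iint n\le C\omega$. On the remaining compact range of $\gamma$, $A$ is continuous, so it suffices to show $A>0$. Integration by parts and the Feynman–Kac formula for $w$ give
$$\int q(t,\ell)\,d\ell=\gamma\int e^{\gamma\ell}\,w(0,\ell)\;\mathbb E\exp\Big(-\int_0^tu(t',\ell+\zeta_{t'})\,dt'\Big)\,d\ell .$$
Almost surely $\zeta_{t'}/t'\to\chi'(\gamma)>v$, while $u\le Ce^{-\gamma_c(\ell-vt')}$. The time integral therefore stays finite as $t\to\infty$, and $A>0$.

*The local limit.* For $x>0$ the jump density exceeds $e^{-\omega x}$. Thus $\zeta_t$ contains an independent sum of exponential jumps, whose number is Poisson distributed with mean $N$. Write $\mu_t=\mu'+\mu''$, where $\mu''$ is the part with at most one such jump. Its mass is $(1+N)e^{-N}$.

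Let $\beta=\omega/(\omega-i\eta)$. The Fourier transforms satisfy
$$|\hat\mu_t(\eta)|\le e^{-N\eta^2/(\omega^2+\eta^2)},\qquad \ln\hat\mu_t=iL\eta-\tfrac12\sigma^2\eta^2+O\big(|\sigma\eta|^3/\sqrt N\big),$$
$$|\hat\mu'(\eta)|\le e^{-N}|e^{N\beta}-1-N\beta|\le N^2e^{-N/2}\omega^2/\eta^2\qquad(|\eta|\ge\omega).$$
Invert the transform, using the first line for $|\eta|\le\omega$ and the second line otherwise. This shows that $\mu'$ has density
$$(\sqrt{2\pi}\,\sigma)^{-1}\big[e^{-(x-L)^2/2\sigma^2}+o(1)\big].$$
The same formula holds for $\mu_{t-t'}$ when $t'\le\omega N^{1/4}$. Indeed, the mean moves by $O(N^{1/4}/\omega)=o(\sigma)$, and the variance changes by a factor $1+o(1)$.

Now insert this in Eq. (15). By Eqs. (14) and (16), the parts $\mu''$ and the times $t'>\omega N^{1/4}$ contribute $O(e^{-cN^{1/4}})=o(1/\sigma)$. All but $o(1)$ of the mass of $q(0)$ and of $n$ lies in $|\ell|\le CN^{1/4}/\omega=o(\sigma)$. Shifts of that size change the Gaussian by $o(1)$. Therefore $\sqrt{2\pi}\,\sigma q=Ae^{-(\ell-L)^2/2\sigma^2}+o(m)$, which is Eq. (13). ∎

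At fixed $t$, Eq. (13) gives $\ln g(t,L)=2\sqrt{tL}+O(\ln L)$. The normalization in Eq. (1) thus diverges as $\Lambda\to\infty$ at every $Y>0$, even for a Gaussian initial condition.

**Lemma 4 (uniform bounds).** *For $t\ge t_*$ we have $p\asymp wF$, and $h(s)\ge ce^{-2s}$ for every $L$. If also $L\le\rho_1t$, with $\rho_1>0$ fixed, then $h\le C$ and $\int_0^\infty(1+s)h\,ds\le C$.*

*Proof.* At $t=t_*$ and large $\ell$, Lemma 3 shows that $p$ varies by a bounded factor on $[\ell,\ell+1]$. Hence $p\le Cw$ there. For smaller $\ell$ the same bound follows from $p\le1$ and $w\ge c$.

The function $z=Cw-p$ obeys $\partial_tz=(\mathcal K-u)z+w^2$, so the bound persists for $t\ge t_*$. With Lemma 2 this gives $p\asymp wF$. Equation (12) and the monotonicity of $w$ and $F$ then give
$$ce^{-2s}\le h(s)\le Ce^{-s}\,\frac{w(t,L-s)}{w(t,L)}. \tag{17}$$

Let $Jf(\ell)=\int xK(x)f(\ell-x)\,dx$. This operator commutes with $\mathcal K$, and $\mathcal K(\ell f)=\ell\mathcal Kf-Jf$. Define
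$$Z=\ell w+\frac{u}{w(0,0)}-tJw .$$
At $t=0$ we have $Z\ge0$, because $u(0,\ell)\ge|\ell|\,w(0,0)$ for $\ell<0$. Equation (4) gives
$$(\partial_t-\mathcal K+u)Z=\frac{u^2}{2w(0,0)}+t\int xK(x)\,[u(\ell-x)-u(\ell)]\,w(\ell-x)\,dx .$$
The right side is nonnegative because $u$ decreases in $\ell$. By Lemma 1, $Z\ge0$ at all times.

Suppose that $w(t,L)\le1/2$. Then Eq. (12) gives $w(L+x)\le2e^{-\theta x}w(L)$ for $x\ge0$. So $u(L)$ and the modulus of the $x<0$ part of $Jw(L)$ are at most $Cw(L)$. Using $Z\ge0$, $L\le\rho_1t$ and $K(x)\ge e^{-x}$ for $x>0$, we find
$$\int_0^\infty xe^{-x}\,w(t,L-x)\,dx\le C\,w(t,L). \tag{18}$$
If $w(t,L)>1/2$, Eq. (18) is trivial. Restricting the integral to $[s+1,s+2]$ also gives $e^{-s}w(L-s)\le Cw(L)$. The remaining claims now follow from Eq. (17). ∎

**Lemma 5 (saturated region).** *As $t\to\infty$, $\ell_s/t\to v$. For fixed $\epsilon>0$, uniformly in $L\le(v-\epsilon)t$ and $s\ge0$,*
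$$\ln h(s)=-2s+o(1)(1+s).$$

*Proof.* Equation (7) gives $\ell_s\le vt+C$. For $\rho=\chi'(\gamma)>v$, Lemmas 3 and 4 give $w(t,\rho t)\ge ct^{-1/2}e^{-(\gamma\rho-\chi)t}$ at large $t$. Equation (12) gives $w\le e^{-\theta(\ell-\ell_s)}$ for $\ell\ge\ell_s$. Since $\gamma\rho-\chi\to0$ as $\rho\downarrow v$, we conclude that $\ell_s/t\to v$.

Put $v'=v-\epsilon/6$ and $\bar F=e^{\frac34(\ell-v't+B)}$. We have $u\ge(\ell_s-\ell)/2$, and $\ell_s-v't$ is bounded below. Taking $B$ large therefore makes $u$ as large as we wish on the set where $\bar F<1$.

The functions $\bar F$ and $\bar F^2$ are eigenfunctions of $\mathcal L$ and $\mathcal M$ respectively, with finite eigenvalues. So on that set, for large $B$,
$$(\partial_t-\mathcal L+u)\bar F\ge0,\qquad (\partial_t-\mathcal M+u)\bar F^2\ge\bar F^2 .$$
Outside that set, $F\le\bar F$ and $y\le\bar F^2$ hold trivially. At $t=0$ they hold by Eq. (5). Lemma 1 gives first $F\le\bar F$ and then, by Eq. (8), $y\le\bar F^2$.

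By Eq. (12), $F\ge\frac12e^{\ell-\ell_s}\ge ce^{\ell-vt}$ for $\ell\le\ell_s$. Hence, at large $t$ and for $\ell\le(v-\epsilon)t$,
$$0\le1-\frac pF=\frac yF\le Ce^{-\epsilon t/4}.$$
Since $p/F=\partial_\ell\ln F$, the claim follows. ∎

## III. Results and discussions

Define the nonincreasing function
$$\omega(\rho)=\begin{cases}2,&\rho\le v,\\[2pt] 1-\gamma\ \text{ with }\chi'(\gamma)=\rho,&\rho>v.\end{cases} \tag{19}$$
At large $\rho$ it behaves as $\rho^{-1/2}[1+o(1)]$.

**Theorem 1.** *Let $\phi$ solve the BK equation with an admissible initial condition. For $t\ge t_0\ge t_*$, put $\omega=\omega(L/t)$, $\omega_0=\omega(L/t_0)$ and $R=\omega_0/\omega$. Then*
$$\boxed{\ \Sigma_\Lambda^{Y_0\to Y}=R-1-\ln R+\mathcal E\ } \tag{20}$$
*where the error has the following properties.*

*(a) $|\mathcal E|\le C$ for all $t$, $t_0$ and $L$.*

*(b) For each $\epsilon>0$, $\mathcal E\to0$ as $L\to\infty$, uniformly in $t$ and $t_0$ with $|L/t-v|\ge\epsilon$ and $|L/t_0-v|\ge\epsilon$.*

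*(c) Suppose instead that $Y_0=0$ and that $k_\perp^2\phi(0,k_\perp)$ has a positive limit at large $k_\perp$. Then, for $t\ge t_*$ and $L\ge1$, $\Sigma_\Lambda^{0\to Y}=\ln(\omega L)-1+\mathcal E$. The error obeys (a) and (b), with the conditions on $t_0$ omitted.*

*Proof.* We start with (b). By Lemmas 3 and 5, as $L\to\infty$,
$$h(x/\omega)\to e^{-x}\ \text{ locally uniformly},\qquad h(x/\omega)\le Ce^{-x/2}.$$
We also have
$$|\ln h(x/\omega)|\le C(1+x)^3. \tag{21}$$
In the saturated region, Eq. (21) follows from Lemma 5. In the dilute region it follows from Eq. (13) when $x\le\omega\sigma$. When $x>\omega\sigma$, Eq. (14) gives $1/\omega\le Cx^2$, and we use $ce^{-2x/\omega}\le h(x/\omega)\le C$.

The same statements hold for $h_0$ and $\omega_0$. Since $x/\omega=Rx/\omega_0$ and $R\le1$, the quantity $\ln h_0(x/\omega)+Rx$ tends to zero and is bounded by $C(1+x)^3$. Dominated convergence now gives $\omega I\to1$, $\omega_0I_0\to1$ and
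$$\frac1I\int_0^\infty h\ln\frac h{h_0}\,ds=\int_0^\infty e^{-x}(R-1)\,x\,dx+o(1)=R-1+o(1).$$
Equation (2) proves (b).

For (a), choose $\rho_1\ge v+1$ so large that the preceding estimates, with $\epsilon=1$, apply whenever $L\ge\rho_1t_*$. This settles the case $L\ge\rho_1t$.

If $L<\rho_1t$, then $\omega\asymp1$, and Lemma 4 gives $I\asymp1$ and $\int sh\,ds\le C$. For the reference distribution we use Lemma 3 if $L\ge\rho_1t_0$, and Lemma 4 otherwise. In both cases $I_0\asymp1/\omega_0$ and $h_0\le C$. Together with Eq. (17), this gives $|\ln h|,|\ln h_0|\le C+2s$. The integral in Eq. (2) is thus bounded, and $\Sigma=-\ln\omega_0+O(1)$. This proves (a).

In case (c), $g(0,\ell)\asymp\min(1,e^{2\ell})$ and $g(0,\ell)$ has a positive limit. Hence $I_0\asymp L$, $I_0/L\to1$ and $|\ln h_0|\le C+2s$. Also $h_0\to1$ uniformly for $s\le L/2$. We have $\omega L\ge c\sqrt L$, so $x/\omega>L/2$ implies $1/\omega\le Cx$. Thus $\ln h_0(x/\omega)$ tends to zero and is bounded by $C(1+x)^2$. The two arguments above then apply unchanged. ∎

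The first consequence is an exact value at finite rapidities. For fixed $Y\ge Y_0>0$ and $\Lambda\to\infty$, we have $R\to\sqrt{Y_0/Y}$. Therefore
$$\boxed{\ \lim_{\Lambda\to\infty}\Sigma_\Lambda^{Y_0\to Y}=\frac12\ln\frac Y{Y_0}+\sqrt{\frac{Y_0}Y}-1\ } \tag{22}$$
The entropy is finite although both normalizations diverge. It increases strictly with $Y$ and depends neither on $\alpha_s$ nor on the admissible initial condition. It also contains no trace of saturation. The nonlinear term enters Eq. (13) only through $A(\gamma)$, which cancels in the normalization.

The second consequence covers all cutoffs, including those that depend on rapidity. Since $\omega(L/t)^2\asymp\min(L,t)/L$ for $L\ge1$, part (a) gives
$$\Sigma_\Lambda^{Y_0\to Y}=\frac12\ln\frac{\min(L,t)}{\min(L,t_0)}+O(1)\ \le\ \frac12\ln\frac Y{Y_0}+C. \tag{23}$$
At fixed $Y_0>0$, both natural choices $\Lambda\propto Q_s(Y)$ and $\Lambda^2\propto e^Y$ give $\Sigma=\frac12\ln Y+O(1)$. For the unevolved reference of part (c), these choices give $\ln Y+O(1)$.

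The total dynamical entropy density $dS_D/dy$ of Refs. [5,6] is $\Sigma$ times a factor fixed at $Y_0$. It therefore also grows logarithmically. In particular, its proportionality to $Q_s^2(Y)$, used in Ref. [5] to match the entropy of Ref. [1], does not hold for BK solutions.

The third consequence shows where saturation appears. At fixed $Y_0>0$, for $Y\to\infty$ and $L=\rho t$ with $0<\rho\ne v$,
$$\Sigma_\Lambda^{Y_0\to Y}=\frac12\ln\frac L{t_0}+\ln\omega(\rho)-1+o(1). \tag{24}$$
As the cutoff crosses the saturation line from below, the constant term drops by the universal amount $\ln[2/(1-\gamma_c)]\simeq1.68$.

We can now see why the models behave differently. For a scaling UGD with normalized profile $f(\tau)$, where $\tau=k_\perp^2/Q_s^2$,
$$\Sigma^{Y_0\to Y}=\int_0^\infty f(\tau)\ln\frac{f(\tau)}{r\,f(r\tau)}\,d\tau,\qquad r=e^{\lambda\Delta Y}.$$
The weight is concentrated at $\tau\sim1$, but the denominator is evaluated at $r\tau\gg1$. The growth is therefore set by the tail of $f$. For the three analytical models of Ref. [6], in its notation, dominated convergence gives:

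| UGD | $-\ln f$ at large $\tau$ | $\Sigma$ at large $Y$ |
|---|---|---|
| CGC Gaussian | $\tau/2$ | $2e^{\lambda\Delta Y}$ |
| MPM | $a\tau^b\ln\tau$ | $a\langle\tau^b\rangle\,\lambda\Delta Y\,e^{b\lambda\Delta Y}$ |
| CGC Levin–Tuchin | $\varepsilon\ln^2\tau$ | $\varepsilon(\lambda\Delta Y)^2$ |

In each model the tail that makes $\phi$ normalizable also determines the entropy. The agreement between the MPM and Levin–Tuchin curves in Ref. [6] cannot persist at large rapidity.

The Kutak–Sapeta UGD includes running coupling and DGLAP terms, so Theorem 1 does not apply to it. The following bound uses no evolution equation.

**Proposition 1.** *Suppose that, for $k_\perp\le\Lambda$, $\phi(Y,k_\perp)$ is nondecreasing, $\phi(Y,k_\perp)/k_\perp^2$ is nonincreasing, and $|\partial_\ell\ln g(t_0,\ell)|\le2$. Then*
$$\left|\Sigma_\Lambda^{Y_0\to Y}+\ln\frac{\partial\ln xG(Y_0,\Lambda^2)}{\partial\ln\Lambda^2}\right|\le3 .$$

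*Proof.* The hypotheses give $1\le-\partial_s\ln h\le2$. The probability density $h/I$ is then at most $2$, and its mean is at most $1$. Its differential entropy therefore lies in $[-\ln2,1]$. Also $|\langle\ln h_0\rangle|\le2\langle s\rangle\le2$. Equation (2) gives $|\Sigma-\ln I_0|\le3$. ∎

The first two hypotheses describe a cutoff at or below the peak of the UGD. With running coupling one expects $\ln Q_s^2\propto\sqrt Y$ [9] and $I_0=L^{1+o(1)}$. If these expectations and the shape hypotheses hold for $\Lambda\propto Q_s$, Proposition 1 again gives $\Sigma=[\frac12+o(1)]\ln Y$. This last statement is conditional, since we have not proved those inputs.

## IV. Summary

We have derived the QCD dynamical entropy from the leading order BK equation at fixed coupling, for a homogeneous target and a broad class of initial conditions. Equation (20) holds with a bounded error for all cutoffs and all $Y\ge Y_0$, with $Y_0$ bounded away from zero. Away from the saturation line it becomes exact at large cutoff. Removing the cutoff gives the parameter-free value (22), and no cutoff gives growth faster than $\frac12\ln Y$. The exponential and quadratic growth laws of the analytical models are properties of their tails.

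On the saturation line itself, the constant term is bounded here but not evaluated. We have not estimated how fast the limits are approached at LHC rapidities. A derivation with running coupling and impact parameter dependence is the natural next step.
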